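\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\ho}{\mathring{h}}

\title{A short proof of the planarity estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The planarity estimate of Naff and Lynch says that a quadratically pinched mean curvature flow is close to a hypersurface wherever its curvature is large. We give a short, self-contained proof, valid in every dimension $n \geq 5$ and for every pinching constant $c \leq \frac{4}{3n}$. The sharp Kato-type inequality on which Lynch's proof rests is not needed. We use instead the expansion of a single square, together with the vanishing of the gradient at a maximum point. The range of admissible exponents grows from $\sigma \leq \frac{1}{30}$ to $\sigma \leq \frac{2}{5}$.
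\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.}
This article, including its proofs, was written by the AI system Claude. It has not been checked by a human expert.

\section{Introduction}

Few curvature conditions are known to be preserved by the mean curvature flow in high codimension. The best studied is the quadratic pinching condition $|A|^2 < c|H|^2$, which Andrews--Baker \cite{AB} showed to be preserved for $c \leq \frac{4}{3n}$. When $n \leq 4$ they proved that such a flow shrinks to a round point. In higher dimensions necks can form, and the analysis of singularities starts from the fact that the flow becomes asymptotically of codimension one.

This fact is the planarity estimate. It was discovered by Naff \cite{Naff}, whose proof covers all $c \leq \frac{4}{3n}$ when $n \geq 7$, and a smaller range when $n \in \{5,6\}$. Lynch \cite{Lynch} reached $\frac{4}{3n}$ in these two dimensions by means of a new sharp Kato-type inequality. Here we show that Lynch's theorem has a much shorter proof, in which the only consequence of the Codazzi equations that enters the estimates is the classical inequality of Huisken \cite{Huisken}.

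Where $H \neq 0$, let $\nu = H/|H|$ and write $A = h\nu + A^-$ with $A^-$ orthogonal to $\nu$.

\begin{theorem}[Planarity Estimate]\label{main}
Let $n \geq 5$, $m \geq 2$ and $c \leq \frac{4}{3n}$. Consider a mean curvature flow $M_t$ of closed $n$-dimensional immersed submanifolds of $\mathbb{R}^{n+m}$ such that $Q = c|H|^2 - |A|^2$ is positive on $M_0$. Then $Q$ stays positive, and for each $\sigma \in [0,\frac{2}{5}]$,
\[
\max_{M_t} \frac{|A^-|^2}{Q^{1-\sigma}} \leq \max_{M_0} \frac{|A^-|^2}{Q^{1-\sigma}}.
\]
\end{theorem}

The case $\sigma \in (0,\frac{1}{30}]$ is \cite[Theorem~1.1]{Lynch}. Taking $\sigma = \frac25$ and using $Q \leq |H|^2$ gives the following bound.

\begin{corollary}
Under the same hypotheses, $|A^-|^2 \leq C|H|^{6/5}$ throughout the flow, where $C$ is the maximum of $|A^-|^2/Q^{3/5}$ on $M_0$.
\end{corollary}

\subsection{The proof}
Like Naff and Lynch, we apply the maximum principle to $P = |A^-|^2/Q^{1-\sigma}$. The difficulty is a cross-term in the evolution of $|A^-|^2$, of size
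\[
|Y|\,|A^-|\,|\nabla \nu|, \qquad \text{where} \quad Y = |H|\,\nabla\big(\Ao/|H|\big)
\]
and $\Ao$ is the traceless part of $A$. Two good terms are available to absorb it. The evolution of $Q$ supplies $|\nabla \Ao|^2$, and that of $|A^-|^2$ supplies $|X|^2$, where $X$ is the part of $\nabla A^-$ orthogonal to $\nu$.

The arguments in \cite{Naff, Lynch} show that the gradient terms have a sign at every point. They charge the factor $Y$ entirely to the first good term, and the factor $\nabla \nu$ to the second. In low dimensions this leaves so little room that Lynch needs the optimal bound for $\nabla \nu$ in terms of $X$ and the eigenvalues of $h$.

We treat $Y$ differently. Expanding the square, with no use of the Codazzi equations, gives
\begin{equation}\label{key}
|Y|^2 \leq |\nabla \Ao|^2 + \frac{|\nabla Q|^2}{8Q}.
\end{equation}
At a maximum of $P$, the gradient of $\log Q$ is a multiple of the gradient of $\log|A^-|$, and $|\nabla |A^-|| \leq |X|$. So the error in \eqref{key} can also be charged to $X$. After this, a crude bound for $\nabla \nu$ is enough. We never diagonalise $h$ in the gradient terms, and we need no substitute for the sharp inequality, the eigenvalue bound or the optimisation in \cite[Lemma~2.5 and Section~4]{Lynch}.

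\subsection{Structure}
Section~\ref{sec prelim} contains notation and two classical inequalities, with their proofs. We estimate the evolution of $Q$ in Section~\ref{sec pinch}, and that of $|A^-|^2$ in Section~\ref{sec grad}. The two estimates are combined in Section~\ref{sec plan}. Apart from the basic equations of submanifold geometry, the only result we quote is the evolution equation \eqref{evol A} for the second fundamental form.

\subsection{Previous work}
The quantity $P$ and the evolution equation for $|A^-|^2$ are due to Naff, and Lemma~\ref{twist} is a variant of the bounds for $\nabla \nu$ in \cite[Section~4]{Naff}. The reaction estimates of Section~\ref{sec pinch} go back to \cite{AB}, and we arrange them much as in \cite{Lynch}. The tensor $Y$ is the analogue of one that Huisken used for convex hypersurfaces \cite{Huisken}.

The closest precedent for our argument is the work of Impera--Rimoldi--Ruatta on translators \cite{IRR}, which Ruatta \cite{Ruatta} adapted to the flow. These authors also avoid the sharp Kato-type inequality, and the idea of seeking a sign for the gradient terms only at critical points of $P$ appears there. It yields $|A^-|^2 \leq C|H|^{2-2\sigma}$ for $\sigma \leq \frac16$. Their argument is run at the exponent $\frac16$. It combines Naff's gradient estimates with an algebraic inequality in several parameters, whose hypotheses keep $\sigma$ away from zero \cite[Section~4.1]{Ruatta}. The combination of \eqref{key} with $|\nabla|A^-|| \leq |X|$ needs no such inequality and works uniformly down to $\sigma = 0$, as the monotonicity in Lynch's theorem requires.

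Scale-invariant and local planarity estimates are proved in \cite{LNZ, Cheng, Ruatta}, a free boundary version in \cite{NV}, and a version for tensorial pinching conditions in dimensions $n \geq 10$ in \cite{Chow}. For the application to flows with surgery, see \cite{LN, Lynch}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
Throughout, $n \geq 5$ and $c \leq \frac{4}{3n}$. The symbol $\nabla$ denotes the connections induced on the tangent and normal bundles. A superscript minus denotes the component orthogonal to $\nu$, and a ring denotes the traceless part. We work in orthonormal frames with $\nu_1 = \nu$, and regard $A_\alpha = \langle A, \nu_\alpha\rangle$ as a symmetric matrix. Thus $A_1 = h$ has trace $|H|$, while $A_\alpha$ is traceless for $\alpha > 1$. We abbreviate
\[
u = |A^-|^2, \qquad \delta = c - \tfrac1n \leq \tfrac{1}{3n},
\]
so that
\begin{equation}\label{Q}
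Q = \delta|H|^2 - |\Ao|^2 = \delta|H|^2 - |\ho|^2 - u.
\end{equation}
In particular, $Q > 0$ implies $H \neq 0$ and $\delta > 0$.

\subsection{Evolution equations}
Let $\Box = \nabla_t - \Delta$, where $\nabla_t$ is the metric-compatible time derivative on the tangent and normal bundles introduced in \cite{AB}. On functions, $\Box = \partial_t - \Delta$. Along any mean curvature flow in Euclidean space we have \cite{AB}
\begin{equation}\label{evol A}
\langle \Box A, \nu_\alpha\rangle = \sum_\beta \Big(\langle A_\alpha, A_\beta\rangle A_\beta + [A_\beta,[A_\beta, A_\alpha]]\Big).
\end{equation}
Taking the trace gives
\begin{equation}\label{evol H}
\Box H = |H|\sum_\alpha \langle h, A_\alpha\rangle \nu_\alpha.
\end{equation}
We will also use the rules $\frac12\Box|T|^2 = \langle T, \Box T\rangle - |\nabla T|^2$ for a tensor $T$, and $\Box \log f = \Box f/f + |\nabla \log f|^2$ for a positive function $f$.

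\subsection{Commutator estimate}
For symmetric matrices $B$ and $C$, put
\[
r(B,C) = \langle B, C\rangle^2 + |[B,C]|^2.
\]

\begin{lemma}\label{commutator}
If $C$ is traceless, then $r(B,C) \leq 2|\mathring{B}|^2|C|^2$.
\end{lemma}
\begin{proof}
Since $r(B,C) = r(\mathring{B},C)$, we may assume that $B$ is traceless, and also that it is diagonal, with entries $b_i$. Then
\[
r(B,C) = \Big(\sum_i b_i C_{ii}\Big)^2 + \sum_{i \neq j}(b_i - b_j)^2C_{ij}^2 \leq |B|^2\sum_i C_{ii}^2 + 2|B|^2\sum_{i \neq j}C_{ij}^2. \qedhere
\]
\end{proof}

\subsection{Kato inequality}
We use Huisken's inequality \cite{Huisken} in the following form.

\begin{lemma}\label{Kato}
Let $E_{kij}$ be a totally symmetric tensor with values in the normal bundle. Set $v_k = \sum_i E_{kii}$ and $\mathring{E}_{kij} = E_{kij} - \frac1n v_k g_{ij}$. Then
\[
\delta|v|^2 \leq \tfrac{7}{24}|\mathring{E}|^2.
\]
\end{lemma}
\begin{proof}
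The tensor $v_k g_{ij} + v_i g_{jk} + v_j g_{ki}$ has squared norm $3(n+2)|v|^2$, and its inner product with $E$ is $3|v|^2$. By Cauchy--Schwarz, $|E|^2 \geq \frac{3}{n+2}|v|^2$. Hence
\[
|\mathring{E}|^2 = |E|^2 - \frac1n|v|^2 \geq \frac{2(n-1)}{n(n+2)}|v|^2, \qquad \text{so} \qquad \frac{|v|^2}{3n} \leq \frac{n+2}{6(n-1)}|\mathring{E}|^2.
\]
The last coefficient is at most $\frac{7}{24}$ for $n \geq 5$.
\end{proof}

By the Codazzi equations, the lemma applies to $\nabla A$ and to $(\nabla A)^-$.

\section{Evolution of the pinching quantity}\label{sec pinch}

\begin{proposition}\label{pinching}
Wherever $Q > 0$ we have
\begin{equation}\label{reaction}
\langle A^-, \Box A\rangle \leq \tfrac12|A|^2u
\end{equation}
and
\begin{equation}\label{log Q}
\Box \log Q \geq 2|A|^2 + \frac75\,\frac{|\nabla \Ao|^2}{Q} + |\nabla \log Q|^2.
\end{equation}
\end{proposition}
\begin{proof}
The assumption $3c \leq \frac4n$ gives
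\begin{equation}\label{quarter}
4|\Ao|^2 = 4|A|^2 - \tfrac4n|H|^2 \leq 4|A|^2 - 3c|H|^2 = |A|^2 - 3Q.
\end{equation}
From \eqref{evol A} and Lemma~\ref{commutator},
\[
\langle A^-, \Box A\rangle = \sum_{\alpha > 1}\sum_\beta r(A_\beta, A_\alpha) \leq 2|\Ao|^2u,
\]
and \eqref{reaction} follows from \eqref{quarter}. In the same way,
\[
\langle A, \Box A\rangle = |h|^4 + \sum_{\beta > 1} r(h, A_\beta) + \langle A^-, \Box A\rangle \leq |h|^4 + 2|\ho|^2u + 2|\Ao|^2u.
\]
By \eqref{evol H} we have $\langle H, \Box H\rangle = |h|^2|H|^2$. Using $c|H|^2 - |h|^2 = Q + u$ and $|\ho|^2 = |\Ao|^2 - u$, and then \eqref{quarter}, we obtain
\begin{align*}
c\langle H, \Box H\rangle - \langle A, \Box A\rangle &\geq |h|^2(Q+u) - 4|\Ao|^2u + 2u^2\\
&\geq |h|^2Q + 3uQ + u^2 \geq |A|^2Q.
\end{align*}
Lemma~\ref{Kato} with $E = \nabla A$ shows that
\[
|\nabla A|^2 - c|\nabla H|^2 = |\nabla \Ao|^2 - \delta|\nabla H|^2 \geq \tfrac{17}{24}|\nabla \Ao|^2 \geq \tfrac{7}{10}|\nabla \Ao|^2.
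\]
Adding the last two displays gives $\frac12\Box Q \geq |A|^2Q + \frac{7}{10}|\nabla \Ao|^2$, which is \eqref{log Q}.
\end{proof}

In particular, on a closed flow $\min Q$ does not decrease for as long as it is positive. Therefore the condition $Q > 0$ is preserved, as was first shown in \cite{AB}.

\section{Estimates for gradient terms}\label{sec grad}

In this section we work where $Q > 0$. Let $\eta = \nabla \log|H|$, and define
\[
X = (\nabla A^-)^-, \qquad Y = |H|\,\nabla\big(\Ao/|H|\big) = \nabla \Ao - \eta \otimes \Ao, \qquad W_{kij} = \langle A^-_{ij}, \nabla_k \nu\rangle.
\]
Differentiating $\langle A^-, \nu\rangle = 0$ gives $\nabla A^- = X - W\nu$, and hence $\nabla_k u = 2\langle A^-, X_k\rangle$. It follows that
\begin{equation}\label{basic}
|\nabla A^-|^2 = |X|^2 + |W|^2, \qquad |W|^2 \leq u|\nabla \nu|^2, \qquad |\nabla u|^2 \leq 4u|X|^2.
\end{equation}

\begin{lemma}\label{evol u}
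We have $\frac12\Box u \leq \frac12|A|^2u + 2|Y||W| + |W|^2 - |X|^2$.
\end{lemma}
\begin{proof}
Write $A^- = A - bH$ with $b = h/|H|$. Then
\[
\Box A^- = \Box A - (\Box b)H - b\,\Box H + 2\sum_k \nabla_k b\,\nabla_k H.
\]
Take the inner product with $A^-$. The first term on the right is estimated by \eqref{reaction}, and the second drops out. The third contributes $-\sum_{\alpha > 1}\langle h, A_\alpha\rangle^2 \leq 0$, by \eqref{evol H}. Since $(\nabla H)^- = |H|\nabla \nu$, the fourth contributes $2|H|\langle \nabla b, W\rangle$. Thus
\[
\tfrac12\Box u \leq \tfrac12|A|^2u + 2|H|\langle \nabla b, W\rangle - |X|^2 - |W|^2.
\]
Finally, differentiating $b = \frac1n g + \langle \Ao/|H|, \nu\rangle$ gives $|H|\nabla b = \langle Y, \nu\rangle + W$, so that $|H|\langle \nabla b, W\rangle \leq |Y||W| + |W|^2$.
\end{proof}

The next two lemmas control $\nabla \nu$ and $Y$.

\begin{lemma}\label{twist}
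We have $(Q + u)|\nabla \nu|^2 \leq \frac{7}{17}|X|^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Kato} to $E = (\nabla A)^-$, for which $v = |H|\nabla \nu$ and $\mathring{E} = X + \nabla \nu \otimes \ho$. Together with Young's inequality $|x+y|^2 \leq \frac{24}{17}|x|^2 + \frac{24}{7}|y|^2$, this gives
\[
\delta|H|^2|\nabla \nu|^2 \leq \tfrac{7}{24}|X + \nabla \nu \otimes \ho|^2 \leq \tfrac{7}{17}|X|^2 + |\ho|^2|\nabla \nu|^2.
\]
By \eqref{Q} we have $\delta|H|^2 - |\ho|^2 = Q + u$.
\end{proof}

\begin{lemma}\label{square}
We have $|Y|^2 \leq |\nabla \Ao|^2 + \frac18 Q\,|\nabla \log Q|^2$.
\end{lemma}
\begin{proof}
By \eqref{Q} we have $|\Ao|^2 = \delta|H|^2 - Q$, and so $\nabla|\Ao|^2 = 2\delta|H|^2\eta - \nabla Q$. Therefore
\begin{align*}
|Y|^2 &= |\nabla \Ao|^2 - \langle \eta, \nabla|\Ao|^2\rangle + |\Ao|^2|\eta|^2\\
&= |\nabla \Ao|^2 + \langle \eta, \nabla Q\rangle - (\delta|H|^2 + Q)|\eta|^2.
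\end{align*}
Since $\delta|H|^2 \geq Q$, the last two terms sum to at most $|\eta||\nabla Q| - 2Q|\eta|^2 \leq \frac{|\nabla Q|^2}{8Q}$.
\end{proof}

\begin{proposition}\label{gradient}
Let $\frac{7}{17} \leq \lambda \leq 1$. Wherever $Q > 0$ and $u > 0$,
\begin{equation}\label{log u}
\Box \log u \leq |A|^2 + 2\lambda\frac{|\nabla \Ao|^2}{Q} + \frac{\lambda}{4}|\nabla \log Q|^2 + \frac12\Big(1 + \frac{7}{17\lambda}\Big)|\nabla \log u|^2.
\end{equation}
\end{proposition}
\begin{proof}
Using $|W|^2 \leq u|\nabla \nu|^2$, Young's inequality and $\lambda \leq 1$, and then Lemma~\ref{twist}, we find
\[
2|Y||W| + |W|^2 \leq \frac{\lambda u}{Q}|Y|^2 + \frac{Q+u}{\lambda}|\nabla \nu|^2 \leq \frac{\lambda u}{Q}|Y|^2 + \frac{7}{17\lambda}|X|^2.
\]
Lemma~\ref{evol u} now gives
\[
\frac{\Box u}{u} \leq |A|^2 + 2\lambda\frac{|Y|^2}{Q} - 2\Big(1 - \frac{7}{17\lambda}\Big)\frac{|X|^2}{u}.
\]
The factor in parentheses is nonnegative, and $|X|^2/u \geq \frac14|\nabla \log u|^2$ by \eqref{basic}. Inserting this and Lemma~\ref{square}, and adding $|\nabla \log u|^2$ to both sides, we obtain \eqref{log u}.
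\end{proof}

\section{Proof of the planarity estimate}\label{sec plan}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{sec pinch} that $Q$ stays positive. Put $\tau = 1 - \sigma \in [\frac35, 1]$ and $P = u/Q^\tau$. If the estimate fails at some time $t$, then the maximum of $P$ over $M \times [0,t]$ is positive and is attained at a positive time. At the maximum point,
\[
\Box \log P \geq 0 \qquad \text{and} \qquad \nabla \log u = \tau\,\nabla \log Q.
\]
We apply Proposition~\ref{gradient} there with $\lambda = \frac{7}{10}\tau$, which is allowed because $\lambda \geq \frac{21}{50} > \frac{7}{17}$. When we subtract $\tau$ times \eqref{log Q} from \eqref{log u}, the terms containing $|\nabla \Ao|^2$ cancel, leaving
\[
\Box \log P \leq (1 - 2\tau)|A|^2 + \tau\Big(\frac{7}{40} + \frac{\tau}{2} + \frac{5}{17} - 1\Big)|\nabla \log Q|^2.
\]
The first term is negative, since $\tau > \frac12$ and $H \neq 0$. The second is nonpositive, since $\tau \leq 1$ and $\frac{7}{40} + \frac{5}{17} < \frac15 + \frac{3}{10} = \frac12$. This is a contradiction.
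\end{proof}

\begin{remark}
For $n \geq 6$ the theorem holds for all $\sigma \in [0,\frac12]$. In these dimensions the constant $\frac{7}{24}$ in Lemma~\ref{Kato} improves to $\frac{4}{15}$. Then $\frac75$ in \eqref{log Q} becomes $\frac{22}{15}$, and $\frac{7}{17}$ becomes $\frac{4}{11}$ throughout Section~\ref{sec grad}. For $\tau > \frac12$ we take $\lambda = \frac{11}{15}\tau > \frac{4}{11}$, and the proof closes because $\frac{11}{60} + \frac{30}{121} < \frac12$. The endpoint $\sigma = \frac12$ follows by continuity.
\end{remark}

\end{document}
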